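\documentclass{amsart}

\usepackage{amssymb}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\definition}[1]{\textcolor{blue}{\textit{#1}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\setm}{\smallsetminus}
\newcommand{\cart}{\mathbin{\square}}
\DeclareMathOperator{\supp}{supp}

\title[Gray Codes for Simplicial Hyperplane Arrangements]{Gray Codes for \\ Simplicial Hyperplane Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the regions of any real simplicial hyperplane arrangement of rank at least two can be listed cyclically so that consecutive regions share a wall.
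Equivalently, every simple zonotope of dimension at least two has a Hamiltonian graph.
This extends a theorem of Conway, Sloane and Wilks on reflection arrangements, answers a question of K\"orber, Schnieders, Stricker and Walizadeh, and confirms for zonotopes Barnette's conjecture on simple polytopes of dimension at least four.
The proof uses no classification of arrangements and no computation.
We first deduce from the lattice property of the poset of regions that the Coxeter graph of a region has one of three shapes, and we then glue short cycles along squares.
In rank three, we appeal to the recent proof of Barnette's conjecture on bipartite $3$-polytopes.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

A finite set $\A$ of linear hyperplanes cuts a real vector space into closed convex cones, called the \definition{regions} of the \definition{arrangement} $\A$.
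The \definition{graph of regions} $G(\A)$ joins two regions when exactly one hyperplane separates them.
It is also the graph of the \definition{zonotope} obtained by adding one normal segment for each hyperplane.
The arrangement is \definition{simplicial} when all its regions are simplicial cones, that is, when this zonotope is a simple polytope.

A Hamiltonian cycle of $G(\A)$ is a cyclic \definition{Gray code} for the regions.
The binary reflected code and the Steinhaus--Johnson--Trotter listing of permutations are the classical examples.
A general arrangement has no such code, already in rank three \cite{BCM}.
J.~H.~Conway, N.~J.~A.~Sloane and A.~R.~Wilks \cite{CSW} constructed one for every finite reflection group.
Their theorem was extended to finite Weyl groupoids by H.~Yamane and T.~Inoue \cite{Yamane, InoueYamane}.
Supersolvable arrangements were treated by S.~Brenner, J.~Cardinal, T.~McConville, A.~Merino and T.~M\"utze \cite{BCM}, and independently by V.~K\"orber, T.~Schnieders, J.~Stricker and J.~Walizadeh \cite{KSSW}.
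The latter authors also covered all restrictions of reflection arrangements and the Gr\"unbaum--Cuntz catalogue of rank three, using a computer for the sporadic cases, and they raised the question for simplicial arrangements in general.
These arrangements have not been classified.
In this paper, we answer the question.

\begin{theorem}
\label{thm:main}
The graph of regions of any simplicial arrangement of rank at least two has a Hamiltonian cycle.
\end{theorem}

This statement falls under two conjectures of D.~Barnette.
The first one \cite{Barnette} asserts that simple $3$-polytopes with a bipartite graph are Hamiltonian.
It was recently proved in a preprint of OpenAI \cite{OpenAI}, see also the exposition by Z.~Li \cite{Li}, and the rank three case of Theorem~\ref{thm:main} is an immediate consequence.
The second one asserts that all simple polytopes of dimension at least four are Hamiltonian, see \cite{BenedettiPavelka}.
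To our knowledge, it remains open even for bipartite graphs, a case which O.~Knill \cite{Knill} asked about for spheres.
Theorem~\ref{thm:main} confirms it for zonotopes.
Our contribution is the case of rank at least four.
For irreducible arrangements, the argument in these ranks does not depend on \cite{OpenAI}.

The induction of \cite{CSW} removes a leaf from the Coxeter graph of the group.
M.~Cuntz and P.~M\"ucksch \cite{CuntzMucksch} attached a Coxeter graph to each region of a simplicial arrangement, and we recall it in Section~\ref{sec:CoxeterGraphs}.
The difficulty is that this graph changes from region to region and may contain a triangle, so that a leaf need not remain a leaf.
We get around this in three steps:
\begin{itemize}
\item in Section~\ref{sec:shapes}, we use the lattice property of the poset of regions \cite{BEZ} to show that a connected Coxeter graph is a path, a tree with three leaves, or a triangle with at most two tails (Theorem~\ref{thm:shapes});
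\item in Section~\ref{sec:gluing}, we give a criterion for merging disjoint cycles along squares when two squares may compete for the same edge (Proposition~\ref{prop:exchange});
\item in Section~\ref{sec:Hamiltonian}, we read a family of short cycles off the ends of the Coxeter graphs and merge them, first in rank four (Subsection~\ref{subsec:rankFour}) and then in higher ranks (Subsections~\ref{subsec:hoops} to~\ref{subsec:higherRank}).
\end{itemize}

We leave two directions aside.
First, we expect the argument to carry over to simplicial oriented matroids, but we only prove it for real arrangements.
Second, our method does not reach arbitrary simple polytopes with a bipartite graph, since Theorem~\ref{thm:shapes} relies on the presence of hyperplanes.


\section{Coxeter graphs of simplicial arrangements}
\label{sec:CoxeterGraphs}

This section fixes our notation and collects the local properties of the graph of regions that we need.
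Background on arrangements and zonotopes can be found in the book by A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler \cite{BLSWZ}.

\subsection{Hyperplane arrangements}

Throughout, $\A$ is a simplicial arrangement of \definition{rank} $r$: its hyperplanes lie in a real vector space of dimension $r$ and intersect in the origin, and each region is a cone with exactly $r$ \definition{rays}.
We write $G = G(\A)$ and $[r] = \{1, \dots, r\}$.
A \definition{wall} of a region is a hyperplane spanned by one of its facets.

A \definition{face} of $\A$ is a face of one of its regions.
Once the hyperplanes are oriented, a face $F$ is determined by its signs $F(H) \in \{-,0,+\}$ for $H \in \A$.
We have $F \subseteq F'$ if and only if $F(H) \in \{0, F'(H)\}$ for all $H$.
The \definition{composition} $F \circ F'$ is the face whose sign at $H$ is $F(H)$ if this is nonzero, and $F'(H)$ otherwise.

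The \definition{localization} $\A_F$ consists of the hyperplanes containing $F$.
Modulo the span of $F$, it is a simplicial arrangement whose rank is the codimension of $F$.
The regions of $\A$ containing $F$ induce a subgraph of $G$ isomorphic to $G(\A_F)$.

\subsection{Colors and residues}

If all $2$-faces of a simple $r$-polytope have an even number of vertices, then its facets can be colored with $r$ colors so that intersecting facets have different colors \cite{Joswig}.
This applies to the zonotope of $\A$.
We may thus color the rays of $\A$ by $[r]$ so that each region $R$ has one ray $\omega_i(R)$ of each color $i$.

Let $W_i(R)$ be the wall of $R$ that does not contain $\omega_i(R)$, and let $R \cdot i$ be the neighbor of $R$ across this wall.
The regions $R$ and $R \cdot i$ have the same rays except in color $i$.
We call the edge between them the \definition{$i$-edge} at $R$, and we say that it \definition{crosses} the color $i$.
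We extend the notation to words, as in $R \cdot ij = (R \cdot i) \cdot j$, and to sets of regions.

For $I \subseteq [r]$, the \definition{$I$-residue} of $R$ is the subgraph of $G$ induced by the regions containing all rays $\omega_j(R)$ with $j \notin I$.
It is the graph of regions of a localization of rank $|I|$.
It is therefore the connected component of $R$ in the subgraph formed by the edges with colors in $I$.
In particular, the $\{i,j\}$-residue of $R$ is a cycle of length $2m$, where $m$ is the number of hyperplanes containing $W_i(R) \cap W_j(R)$.

\begin{lemma}
\label{lem:residues}
If an $I$-residue and a $J$-residue meet, then their intersection is an $(I \cap J)$-residue.
If three residues meet pairwise, then they have a common region.
\end{lemma}

\begin{proof}
The first assertion follows from the definition, applied at a common region.
For the second, let $F_1, F_2, F_3$ be the faces defining the residues.
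Any two of them lie in a common region, so they never have opposite nonzero signs.
Hence the face $F_1 \circ F_2 \circ F_3$ contains all three, and so does any region containing it.
\end{proof}

For a set $U$ of regions, let $\delta U$ denote the set of edges with exactly one endpoint in $U$.
We will often use that a cycle containing one edge of $\delta U$ contains another.

\begin{lemma}
\label{lem:cut}
Let $X$ be an $I$-residue and $k \notin I$.
If $U$ contains $X$ and is disjoint from $X \cdot k$, then $|\delta U| \ge |X| \, (r - |I|)$, where $|X|$ counts the regions of $X$.
In particular, $G$ is $r$-edge-connected.
\end{lemma}

\begin{proof}
The $k$-edges at the regions of $X$ are $|X|$ distinct edges of $\delta U$.
For $R \in X$ and $j \notin I \cup \{k\}$, let $C(R,j)$ be the $\{j,k\}$-residue of $R$.
Choose an edge $f(R,j) \in \delta U$ on this cycle other than the $k$-edge at $R$.
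As $C(R,j)$ meets $X$ only in $R$, this edge is none of the previous ones.

Suppose that $f(R,j) = f(R',j')$.
If $j \ne j'$, the $(I \cup \{j,k\})$-residue containing $X$ contains $C(R,j)$ and meets $C(R',j')$ only in the $k$-edge at $R'$, which is absurd.
So $j = j'$, the two cycles coincide, and $R = R'$.
We have thus found $|X| \, (r - |I| - 1)$ further edges.
The last assertion is the case $I = \varnothing$.
\end{proof}

\subsection{Coxeter graphs}

The following definition is that of \cite{CuntzMucksch}, without the edge labels.

\begin{defn}
The \definition{Coxeter graph} $\Gamma(R)$ of a region $R$ has vertex set $[r]$, and two distinct colors $i,j$ are adjacent when the $\{i,j\}$-residue of $R$ has length at least six.
Otherwise, we say that $i$ and $j$ \definition{commute} at $R$, and we call this residue a \definition{square}.
\end{defn}

For $i \ne j$, the wall $W_j(R \cdot i)$ contains $W_i(R) \cap W_j(R)$ and differs from $W_i(R)$.
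It equals $W_j(R)$ if and only if $i$ and $j$ commute at $R$.

\begin{example}
\label{ex:running1}
For $r \ge 4$ and $0 \le s \le r$, the hyperplanes $x_i = \pm x_j$ for $i < j \le r$ and $x_i = 0$ for $i \le s$ form a simplicial arrangement $\A_r^s$.
It has type $D_r$ for $s = 0$ and type $B_r$ for $s = r$.
At a generic point of a region $R$, let $x_p$ and $x_q$ be the smallest and second smallest coordinates in absolute value.
Then $\Gamma(R)$ is a path if $p \le s$, the diagram of type $D_r$ if $p,q > s$, and a triangle with one path attached if $q \le s < p$.
\end{example}

The next lemma is due to M.~Cuntz and P.~M\"ucksch \cite{CuntzMucksch}, following \cite[Lemma 4.5]{CuntzHeckenberger}.
We include a short proof.

\begin{lemma}
\label{lem:crossing}
The graphs $\Gamma(R)$ and $\Gamma(R \cdot i)$ can only differ at pairs formed by two neighbors of $i$.
\end{lemma}

\begin{proof}
The regions $R$ and $R \cdot i$ have the same $\{i,j\}$-residues, so $i$ has the same neighbors in both graphs.
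Let $i,j,k$ be distinct colors such that $j$ commutes with $i$ and with $k$ at $R$.
As $R$ and $R \cdot i$ play symmetric roles, it suffices to show that $j$ commutes with $k$ at $R \cdot i$.
By localization, we may assume that $r = 3$.

The regions $R$ and $R \cdot j$ have the same three walls, so $\omega_j(R \cdot j) = -\omega_j(R)$.
Only $W_j(R)$ separates these two regions, hence every other hyperplane contains $\omega_j(R)$.
The ray $\omega_i(R \cdot i)$ lies in $W_j(R \cdot i) = W_j(R)$.
The only other hyperplane that can contain it is the one it spans with $\omega_j(R)$.
Thus $j$ and $k$ commute at $R \cdot i$.
\end{proof}

We use the following consequences without further mention.
Crossing $i$ does not change the neighbors of $i$, nor those of a color commuting with $i$.
Crossing a \definition{leaf}, that is, a color of degree one, does not change the Coxeter graph at all.
Finally, the connected components of $\Gamma(R)$ do not depend on $R$.
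We call $\A$ \definition{irreducible} when its Coxeter graphs are connected.

We write $\cart$ for the Cartesian product of graphs.

\begin{lemma}
\label{lem:product}
Let $I$ and $J$ be disjoint sets of colors with no edge of $\Gamma(R)$ between them, and let $X$ and $Y$ be the $I$-residue and the $J$-residue of $R$.
Then there is no edge between $I$ and $J$ at any region of the $(I \cup J)$-residue of $R$, and this residue is isomorphic to $X \cart Y$ as an edge-colored graph.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:crossing}.
Hence, on this residue, crossing a color of $I$ commutes with crossing a color of $J$.
For words $u$ in $I$ and $v$ in $J$, the map $(R \cdot u, R \cdot v) \mapsto R \cdot uv$ is thus well defined, surjective, and compatible with the colored edges.
If $R \cdot uv = R \cdot u'v'$, then $R \cdot u$ and $R \cdot u'$ lie in a common $I$-residue and in a common $J$-residue, so they are equal by Lemma~\ref{lem:residues}.
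Likewise $R \cdot v = R \cdot v'$.
\end{proof}


\section{Shapes of Coxeter graphs}
\label{sec:shapes}

The purpose of this section is to prove the following restriction, illustrated in Figure~\ref{fig:shapes}.

\begin{theorem}
\label{thm:shapes}
If $\A$ is irreducible, then the Coxeter graph of each region is
\begin{enumerate}
\item a path, or
\item a tree made of three paths, its \definition{legs}, joined at a common endpoint, where at least one leg is a single edge, or
\item a triangle with paths, its \definition{tails}, attached by an endpoint at no more than two of its vertices, one path at each.
\end{enumerate}
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75, v/.style={circle,fill,inner sep=1.4pt}]
\draw (0,0) node[v]{} -- (1,0) node[v]{} -- (2,0) node[v]{} -- (3,0) node[v]{};
\draw (5,0) node[v]{} -- (6,0) node[v]{} -- (7,0) node[v]{} -- (8,0) node[v]{} -- (9,0) node[v]{};
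\draw (7,0) -- (7,.9) node[v]{};
\draw (11,0) node[v,label=below:$b$]{} -- (12,0) node[v,label=below:$y$]{} -- (13,0) node[v,label=below:$z$]{} -- (14,0) node[v,label=below:$e$]{};
\draw (12,0) -- (12.5,.9) node[v,label=above:$a$]{} -- (13,0);
\end{tikzpicture}
\caption{The three shapes of Theorem~\ref{thm:shapes}. The graph on the right is the \emph{bull}.}
\label{fig:shapes}
\end{figure}

For crystallographic arrangements, the possible graphs are known from the classification of M.~Cuntz and I.~Heckenberger \cite{CuntzHeckenbergerFinite}.
Our argument instead bounds the number of terms in an irredundant join of regions.
It is modeled on the bound on the size of a semibrick over a $\tau$-tilting finite algebra \cite{Asai} and on the obstructions coming from separated quivers \cite{Adachi}.
See \cite{Reading} for the relation between joins of regions and their walls.

\subsection{Poset of regions}

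Fix a region $B$, and let $S(R)$ be the set of hyperplanes separating $R$ from $B$.
The \definition{poset of regions} \cite{Edelman} is defined by $R \le R'$ when $S(R) \subseteq S(R')$.
Its Hasse diagram is $G$ and its maximum is $-B$.
We rely on the following result of A.~Bj\"orner, P.~H.~Edelman and G.~M.~Ziegler.

\begin{theorem}[{\cite[Theorem 3.4]{BEZ}}]
\label{thm:BEZ}
For a simplicial arrangement and any choice of $B$, the poset of regions is a lattice.
\end{theorem}

\begin{corollary}
\label{cor:irredundant}
Let $L_1, \dots, L_n$ and $M_1, \dots, M_n$ be regions such that $L_y \le M_x$ if and only if $x \ne y$.
If $L_1, \dots, L_n$ have a common upper bound other than $-B$, then $n \le r-1$.
\end{corollary}

\begin{proof}
Let $L$ be the join of all the $L_y$.
For each $x$, the join of the $L_y$ with $y \ne x$ is below $M_x$.
It is thus strictly below $L$, and hence below some region $L'_x$ covered by $L$.
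If $L'_x = L'_{x'}$ with $x \ne x'$, this region would be above all the $L_y$, which is impossible.
So at least $n$ walls of $L$ separate it from $B$.
If all $r$ walls did, we would have $L = -B$.
\end{proof}

\subsection{Supports}

The \definition{support} of a hyperplane $H \in \A$ is the nonempty set
\[
\supp(H) = \{ i \in [r] \mid \omega_i(B) \not\subseteq H \}.
\]
For instance, $\supp(W_i(B)) = \{i\}$.

\begin{lemma}
\label{lem:path}
If $v_0, \dots, v_k$ is an induced path of $\Gamma(B)$, then $S(B \cdot v_0 \cdots v_k)$ consists of $k+1$ hyperplanes $H_0, \dots, H_k$ with $\supp(H_j) = \{v_0, \dots, v_j\}$.
\end{lemma}

\begin{proof}
Set $B_j = B \cdot v_0 \cdots v_{j-1}$ and $H_j = W_{v_j}(B_j)$, so that $\supp(H_0) = \{v_0\}$.
Let $j \ge 1$.
The color $v_j$ commutes with $v_0, \dots, v_{j-2}$, so crossing them changes neither its neighbors nor its wall.
Hence, at $B_{j-1}$, the color $v_j$ is adjacent to $v_{j-1}$ and has the wall $W = W_{v_j}(B)$.
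Therefore $H_{j-1}$, $W$ and $H_j$ are three distinct hyperplanes through a common subspace of codimension two.
A ray lying on two of them lies on the third.
By induction, $H_{j-1}$ and $W$ have disjoint supports, and so $\supp(H_j)$ is the union of these supports.
In particular, the crossed hyperplanes $H_0, \dots, H_k$ are distinct, and they form the separation set.
\end{proof}

\begin{proposition}
\label{prop:linking}
Let $\Sigma$ and $\Theta$ be disjoint nonempty sets of colors and $E \subseteq \Sigma \times \Theta$.
Suppose that each $(s,t) \in E$ is joined by a path of $\Gamma(B)$ with no interior vertex in $\Sigma \cup \{t' \mid (s,t') \in E\}$.
Then $|E| < |\Sigma| + |\Theta|$.
\end{proposition}

\begin{proof}
We construct regions $L_x$ and $M_x$ indexed by the pairs in $E$ and by the colors outside $\Sigma \cup \Theta$.

For a color $u \notin \Sigma \cup \Theta$, set $L_u = B \cdot u$ and $M_u = -(B \cdot u)$.
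Thus $S(L_u)$ consists of $W_u(B)$, and $S(M_u)$ consists of all other hyperplanes.

For $(s,t) \in E$, take a shortest path from $s$ to $t$ as in the statement.
It is induced, and we let $L_{(s,t)}$ be the region given by Lemma~\ref{lem:path}.
Each hyperplane of $S(L_{(s,t)})$ has a support that contains $s$ and is contained in the path, and one of these supports is the whole path.
Choose a nonzero vector $p_i$ on each ray $\omega_i(B)$, and let $M_{(s,t)}$ be the region containing the point
\[
- \sum_{i \in \Sigma \setm \{s\}} p_i \; + \; \varepsilon \, p_t \; - \; \varepsilon^2 \sum_{i \in [r]} p_i
\]
for all small $\varepsilon > 0$.
Since all the $p_i$ lie weakly on the same side of each hyperplane,
\[
H \notin S(M_{(s,t)})
\quad\iff\quad
t \in \supp(H) \text{ and } \supp(H) \cap \Sigma \subseteq \{s\}.
\]

We have $L_u \not\le M_u$, and the hyperplane supported on the whole path shows that $L_{(s,t)} \not\le M_{(s,t)}$.
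For $y \ne u$, we have $L_y \le M_u$, since each support occurring in $S(L_y)$ contains a color other than $u$.
For $y \ne (s,t)$, we have $L_y \le M_{(s,t)}$.
Indeed, if $y = (s',t')$ with $s' \ne s$, then the supports occurring in $S(L_y)$ contain $s'$, and in all other cases they avoid $t$.
Finally, for any $t \in \Theta$, all the $L_y$ are below $-(B \cdot t)$.
Corollary~\ref{cor:irredundant} gives $|E| + (r - |\Sigma| - |\Theta|) \le r-1$.
\end{proof}

\subsection{Forbidden configurations}

We now derive the three shapes.

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
As $B$ is arbitrary, it is enough to consider $\Gamma = \Gamma(B)$.
By Proposition~\ref{prop:linking}, there are no four distinct colors $s_1, s_2, t_1, t_2$ such that each $s_i$ is joined to each $t_j$ by a path with no interior vertex among these four.
It follows that $\Gamma$ has no cycle of length at least four, and no spanning tree with four or more leaves.

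If $\Gamma$ is a tree, it is therefore a path or has three legs.
Otherwise it contains a triangle $xyz$.
As there is no longer cycle, deleting the three edges of this triangle leaves three components $\Gamma_x$, $\Gamma_y$, $\Gamma_z$.
Suppose that $\Gamma_x$ is not a path, possibly trivial, starting at $x$.
Then in $\Gamma_x$ either $x$ has degree at least two or some vertex has degree at least three.
A spanning tree of $\Gamma_x$ containing all edges at this vertex has two leaves other than $x$.
Adding the edges $xy$ and $xz$ and spanning trees of $\Gamma_y$ and $\Gamma_z$ gives a spanning tree of $\Gamma$ with at least four leaves, a contradiction.
Hence $\Gamma$ is a triangle with at most three tails.

It remains to exclude three legs of length at least two, and three tails.
In both cases, let $s_1, s_2, s_3$ be the leaves, and let $t_i$ be the neighbor of $s_i$ in the first case and the vertex of the triangle on the tail of $s_i$ in the second.
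For $i \ne j$, the shortest path from $s_i$ to $t_j$ has no interior vertex among these six colors except $t_i$.
The six pairs $(s_i, t_j)$ with $i \ne j$ thus contradict Proposition~\ref{prop:linking}.
\end{proof}


\section{Gluing cycles along squares}
\label{sec:gluing}

Suppose that two disjoint cycles contain two opposite edges of a $4$-cycle.
Replacing these edges by the other two merges the cycles into one.
We call this operation \definition{gluing}.
It is the basic step in \cite{CSW, KSSW}.
This section provides two ways to perform many gluings at once.

\subsection{Products}

We use the following theorem of S.~Win.

\begin{theorem}[\cite{Win}]
\label{thm:Win}
If deleting any set of $n$ vertices from a connected graph leaves at most $n+2$ components, then the graph has a spanning tree of maximum degree at most three.
\end{theorem}

\begin{corollary}
\label{cor:tree}
Every residue has a spanning tree of maximum degree at most three.
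\end{corollary}

\begin{proof}
An $I$-residue with $I \ne \varnothing$ is $|I|$-regular, and it is $|I|$-edge-connected by Lemma~\ref{lem:cut} applied to a localization.
After deleting $n \ge 1$ vertices, each component sends at least $|I|$ edges to the deleted vertices, so there are at most $n$ components.
\end{proof}

The next construction goes back to V.~Batagelj and T.~Pisanski \cite{BatageljPisanski}.

\begin{lemma}
\label{lem:treeProduct}
Let $f_1, f_2, f_3$ be three edges of a Hamiltonian cycle $C$ of a graph $X$, and let $Y$ be a residue.
Then $X \cart Y$ has a Hamiltonian cycle containing all copies of all other edges of $C$.
\end{lemma}

\begin{proof}
Label the edges of the tree of Corollary~\ref{cor:tree} by $1,2,3$ so that adjacent edges have different labels.
Place a copy of $C$ at each vertex of $Y$.
For each tree edge with label $i$, glue along the two corresponding copies of $f_i$.
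\end{proof}

\subsection{An exchange criterion}

Let $\Phi$ be a family of disjoint cycles covering all vertices of $G$.
A \definition{switch} is a square with two opposite edges lying on different cycles of $\Phi$.
These two edges are its \definition{bases}, and the other two are its \definition{sides}.
Let $U$ be the vertex set of a subfamily of $\Phi$.
A switch \definition{leaves} $U$ if exactly one of its bases lies in $U$.
We call $U$ \definition{crowded} if two switches leaving $U$ have a common base in $U$.

\begin{proposition}
\label{prop:exchange}
The graph $G$ is Hamiltonian as soon as
\begin{enumerate}
\item \label{item:two} each edge is a base of at most two switches, and
\item \label{item:leave} for the vertex set $U$ of any nonempty proper subfamily of $\Phi$, at least four switches leave $U$, and at least six if $U$ is crowded.
\end{enumerate}
\end{proposition}

This criterion is close to the theorems of P.~Haxell \cite{Haxell} and of R.~Aharoni and E.~Berger \cite{AharoniBerger}.
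We give a direct exchange argument, in the spirit of proofs of the tree packing theorem such as \cite{Kaiser}, which takes advantage of the sets that are not crowded.

\begin{proof}
Consider the multigraph whose \definition{nodes} are the cycles of $\Phi$ and whose edges are the switches.
Call a set of switches \definition{compatible} if no two of them share a base.
Gluing along the switches of a compatible spanning tree, one at a time, gives a Hamiltonian cycle.
So let $T$ be a compatible tree with as many nodes as possible, and suppose that it misses a node.

For a set $X$ of nodes of $T$, let $T_X$ be the set of switches of $T$ with both bases in $X$.
We say that an edge $f$ on a cycle of $X$ \definition{can be freed in $X$} if there is a spanning tree $T'$ of $X$ such that $(T \setm T_X) \cup T'$ is compatible and has no switch with base $f$.
Call $X$ \definition{flexible} if $T_X$ is a spanning tree of $X$ and every edge on a cycle of $X$ that is not a base of a switch of $T \setm T_X$ can be freed in $X$.
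Single nodes are flexible.
Partition the nodes of $T$ into the smallest possible number $q$ of flexible \definition{parts}.
A switch is \definition{external} if it leaves some part.
Exactly $q-1$ switches of $T$ are external.

We claim that every external switch $\sigma \notin T$ shares a base with an external switch of $T$.
Suppose not.
Then each base of $\sigma$ that lies in a part can be freed in this part.
Changes in different parts involve different bases, so they can be made simultaneously.
We obtain a tree $T^*$, with the same nodes and the same external switches as $T$, such that $T^* \cup \{\sigma\}$ is compatible.
By maximality of $T$, both ends of $\sigma$ are nodes of $T$.
Contract each part of $T$, and let $Y$ be the union of the parts on the path between the two ends of $\sigma$.

We show that $Y$ is flexible, contradicting the choice of $q$.
Clearly $T_Y$ is a spanning tree of $Y$.
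Let $f$ be an edge on a cycle of $Y$ that is not a base of a switch of $T \setm T_Y$.
If $f$ is not a base of an external switch of $T$, it can be freed in its own part, hence in $Y$.
Otherwise, $f$ is a base of an external switch $\tau \in T_Y$, which lies on the above path.
The set $(T^* \setm \{\tau\}) \cup \{\sigma\}$ is then compatible and is obtained from $T$ by replacing $T_Y$ with another spanning tree of $Y$.
It has no switch with base $f$, because $T^* \cup \{\sigma\}$ is compatible and contains $\tau$.
This proves the claim.

If $q = 1$, the claim shows that there is no external switch, contradicting \eqref{item:leave}.
So $q \ge 2$, and each part contains at least one of the $2(q-1)$ bases of the external switches of $T$.
Let $p$ be the number of parts that are not crowded.
A base lying in such a part belongs to no second external switch.
By the claim and \eqref{item:two}, the number of external switches is therefore at most
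\[
(q-1) + \big( 2(q-1) - p \big) = 3(q-1) - p.
\]
Each of them leaves at most two parts, so \eqref{item:leave} gives $4p + 6(q-p) \le 6(q-1) - 2p$.
This is absurd.
\end{proof}


\section{Hamiltonian cycles}
\label{sec:Hamiltonian}

The bulk of Theorem~\ref{thm:main} is the following statement.

\begin{theorem}
\label{thm:irreducible}
If $\A$ is irreducible of rank $r \ge 4$, then $G$ is Hamiltonian.
\end{theorem}

In rank four, we apply Proposition~\ref{prop:exchange} to cycles determined by the leaves of the Coxeter graphs.
In higher ranks, almost every Coxeter graph has an end that splits off a polygon, and we glue these polygons greedily.
The only exception is the bull, which occurs in rank five and requires Proposition~\ref{prop:exchange} again.
We assume that $\A$ is irreducible until Subsection~\ref{subsec:conclusion}, where we deduce Theorem~\ref{thm:main}.

\subsection{Rank four}
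\label{subsec:rankFour}

Let $r = 4$.
By Theorem~\ref{thm:shapes}, the graph $\Gamma(R)$ is a path, a \definition{claw} (three legs of length one), or a \definition{paw} (a triangle with a tail of length one).
A claw or a paw has a unique \definition{center}, adjacent to the three other colors.
We \definition{select} two colors at $R$:
\begin{itemize}
\item the two leaves if $\Gamma(R)$ is a path,
\item the center and the smallest leaf otherwise.
\end{itemize}
Crossing a leaf preserves the Coxeter graph, and crossing a center preserves the center.
Hence a color $i$ selected at $R$ is also selected at $R \cdot i$, and the selected edges form a family $\Phi$ of disjoint cycles covering $G$.

\begin{example}
\label{ex:running2}
For the arrangement $\A_4^4$ of Example~\ref{ex:running1}, the family $\Phi$ consists of $96$ squares.
For $\A_4^0$, it consists of $32$ hexagons.
\end{example}

In the next three lemmas, $U$ is the vertex set of a nonempty proper subfamily of $\Phi$.

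\begin{lemma}
\label{lem:fourSwitches}
The color of a base is a leaf.
Each edge is a base of at most two switches, and of at most one if the Coxeter graph at its endpoints is a path.
Exactly $|\delta U|/2$ switches leave $U$.
\end{lemma}

\begin{proof}
A center commutes with no color, so the color of a base is a leaf.
A leaf commutes with two colors.
In a path, one of them is the other leaf, and the corresponding square is itself a cycle of $\Phi$.
This proves the first two assertions.

Let $x$ be a color that is not selected at $R$.
In each of the three shapes, exactly one selected color $d$ commutes with $x$, and it is a leaf.
It remains a leaf at $R \cdot x$, and we check that it is still selected there.
This is clear unless $\Gamma(R \cdot x)$ is a claw.
In that case $x$ is a leaf of this claw, as it commutes with $d$, and so $\Gamma(R) = \Gamma(R \cdot x)$.
It follows that each edge of $\delta U$ is a side of exactly one switch.
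This switch leaves $U$, and both its sides are in $\delta U$.
\end{proof}

\begin{lemma}
\label{lem:fourParity}
The number of switches leaving $U$ is even and at least four.
\end{lemma}

\begin{proof}
Consider a switch whose bases have color $d$, and let $c$ be the neighbor of the leaf $d$.
The switch lies in a $([4] \setm \{c\})$-residue $Y$.
By Lemma~\ref{lem:product}, this residue is the product of a cycle $P$ and a $d$-edge.
The color $d$ is a leaf throughout $Y$, and it is selected throughout $Y$.
Indeed, all leaves are selected unless a claw occurs in $Y$, in which case the three colors of $Y$ are leaves and the Coxeter graph is constant on $Y$.
So the switches in $Y$ that have bases of color $d$ and leave $U$ correspond to the edges of $\delta U$ on one copy of $P$, and their number is even.
Summing over the pairs $(d,Y)$ gives the parity.

As $G$ is connected, some switch leaves $U$.
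Lemma~\ref{lem:cut}, applied to its base in $U$, gives $|\delta U| \ge 6$.
So at least three switches leave $U$, and hence at least four.
\end{proof}

\begin{lemma}
\label{lem:fourCrowded}
If $U$ is crowded, then at least six switches leave $U$.
\end{lemma}

\begin{proof}
By the two previous lemmas, it suffices to show that $|\delta U| > 8$.
The common base is the $d$-edge at a region $R \in U$ whose Coxeter graph has a center $c$ and the leaf $d$.
Let $a,b$ be the other two colors.
The $a$-edges and $b$-edges at $R$ and $R \cdot d$ are in $\delta U$.
The $c$-edges at these two regions are selected, so they are not.

Let $C_a$ and $C_b$ be the $\{a,c\}$-residue and the $\{b,c\}$-residue of $R$.
They meet exactly in the $c$-edge at $R$.
They thus contain distinct edges $f_a \in C_a$ and $f_b \in C_b$ of $\delta U$, neither of which is incident to $R$.
So the $\{a,b,c\}$-residue $Q$ of $R$ contains at least four edges of $\delta U$.
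The same holds for the $\{a,b,c\}$-residue of $R \cdot d$, which is disjoint from $Q$.

Suppose that $|\delta U| = 8$, so that $Q$ contains only these four edges of $\delta U$.
Let $x \in \{a,c\}$ be the color of $f_a$, and let $C$ be the $\{x,b\}$-residue containing $f_a$.
Since $C \cap C_a = f_a$, the cycle $C$ avoids $R$.
It contains a second edge of $\delta U$, which can only be $f_b$.
By Lemma~\ref{lem:residues}, the cycles $C$, $C_a$, $C_b$ have a common region, and this region must be $R \cdot c$.
Hence $f_a$ is the $a$-edge at $R \cdot c$.
The same argument applies to $f_b$, and with $R \cdot d$ in place of $R$.
Thus $\delta U$ consists of the $a$-edges and $b$-edges at $R$, $R \cdot c$, $R \cdot d$ and $R \cdot dc$.

The $\{a,d\}$-residue of $R \cdot c$ contains a second edge of $\delta U$, so it contains one of $R$, $R \cdot d$, $R \cdot dc$.
However, it meets the $\{c,d\}$-residue of $R$ only in $R \cdot c$ and $R \cdot cd$.
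These five regions are distinct because $c$ and $d$ are adjacent, a contradiction.
\end{proof}

These three lemmas verify the hypotheses of Proposition~\ref{prop:exchange}, which proves Theorem~\ref{thm:irreducible} for $r = 4$.

\subsection{Hoops}
\label{subsec:hoops}

From now on, let $r \ge 5$.
A \definition{bull region} is a region whose Coxeter graph is the bull of Figure~\ref{fig:shapes}.
Such regions can only exist when $r = 5$.

\begin{defn}
A \definition{hoop} is a $\{d,e\}$-residue $P$ for which there is a color $z$ such that, at every region of $P$, the color $e$ is a leaf and $d$ has exactly the two neighbors $e$ and $z$.
We call $e$ the \definition{tip} and $z$ the \definition{neck} of $P$.
The $e$-edges of $P$ are its \definition{tip edges}, and the $d$-edges are its \definition{inner edges}.
The \definition{tube} of $P$ is the $([r] \setm \{z\})$-residue containing $P$.
\end{defn}

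A hoop has at least three tip edges and at least three inner edges.
A neck is never a leaf, since the Coxeter graph is connected and $r > 3$.

\begin{example}
\label{ex:running3}
In $\A_r^s$ with $r \ge 5$, permuting the three largest absolute values of the coordinates gives a hexagonal hoop through each region.
\end{example}

\begin{lemma}
\label{lem:hoops}
The hoops have the following properties.
\begin{enumerate}
\item \label{item:tube} The tube of $P$ is a product $P \cart Y$ with $Y$ a residue. Each copy of $P$ in it is a hoop with the same colors, tip and neck.
\item \label{item:twoHoops} Two distinct hoops through a region have disjoint sets of colors, and neither set contains the neck of the other hoop. No region lies on three hoops.
\item \label{item:exists} A region lies on no hoop if and only if it is a bull region.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{item:tube}
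The colors outside $\{d,e,z\}$ commute with $d$ and $e$, so crossing them does not change the neighbors of $d$ and $e$.
Now apply Lemma~\ref{lem:product}.

\eqref{item:twoHoops}
Let the two hoops have colors and necks $d,e,z$ and $d',e',z'$.
The tip determines the hoop, so $e \ne e'$.
A tip differs from $d$, $d'$ and the necks, as these are not leaves.
By connectivity, $d = d'$ would force $r = 3$, and $z = d'$ or $z' = d$ would force $r = 4$.
Three hoops would require three leaves with neighbors of degree two, which Theorem~\ref{thm:shapes} excludes.

\eqref{item:exists}
Call $e$ a \definition{candidate} at $R$ if it is a leaf whose neighbor $d$ has degree two, and let $z$ be the other neighbor of $d$.
By Theorem~\ref{thm:shapes} and as $r \ge 5$, there is a candidate unless $\Gamma(R)$ is the bull, which has none.
Walk from $R$ along the $\{d,e\}$-residue.
By Lemma~\ref{lem:crossing}, the first change of the Coxeter graph, if any, adds the edge $ez$.
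So either this residue is a hoop, or $\Gamma(R)$ with the edge $ez$ added is a Coxeter graph.
In the second case, $d$ and $e$ are two vertices of degree two on a triangle, and Theorem~\ref{thm:shapes} shows that $\Gamma(R)$ is a path.

It remains to treat a path, whose two ends give candidates $e$ and $e'$.
Suppose that both fail.
Then there are words $u$ in $\{d,e\}$ and $v$ in $\{d',e'\}$ such that $\Gamma(R \cdot u)$ contains the triangle $dez$ and $\Gamma(R \cdot v)$ contains the triangle $d'e'z'$.
As $r \ge 5$, there is no edge between $\{d,e\}$ and $\{d',e'\}$.
By Lemma~\ref{lem:product}, we have $R \cdot uv = R \cdot vu$, and crossing the colors of one pair does not change the neighbors of the other.
This region therefore has both triangles, contradicting Theorem~\ref{thm:shapes}.
\end{proof}

If two hoops through a region have the same neck, then they have the same tube, and every region of this tube lies on a copy of each of them.
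In such a tube, we discard all copies of the hoop with the larger tip.
From now on, the word \emph{hoop} refers only to the remaining ones.
A region that is not a bull region is then either \definition{single}, lying on exactly one hoop, or \definition{double}, lying on two hoops with different necks.
We speak of the tip and the neck of a single region.

Let $R$ be a double region, with hoops $P, P'$ and necks $z, z'$.
The \definition{block} of $R$ is its $([r] \setm \{z,z'\})$-residue.
By Lemmas~\ref{lem:product} and~\ref{lem:hoops}, it is a product $P \cart P' \cart Y$ with $Y$ a residue, possibly a point.
It lies in both tubes, so all its regions are double, and their hoops are the copies of $P$ and $P'$.
Consequently, a hoop either lies in a block or consists of single regions, in which case we call it single.
The blocks and the single hoops partition the set of non-bull regions, and we call them the \definition{pieces}.

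\begin{lemma}
\label{lem:block}
Let $f$ be an inner edge of a hoop in a block $N$.
Then $N$ has a Hamiltonian cycle containing $f$ and at least one inner edge of every hoop in $N$.
\end{lemma}

\begin{proof}
Write $N = P \cart P' \cart Y$, where $P$ and $P'$ have lengths $2m$ and $2m'$ with $3 \le m \le m'$.
Delete a tip edge from $P'$.
The remaining path contains all $m'$ inner edges of $P'$.
In $P \cart P'$, glue the copies of $P$ that are consecutive along this path.
Across the $j$th inner edge of the path, use the $j$th inner edge of $P$, counted modulo $m$.
Across each tip edge of the path, use one fixed tip edge of $P$.
This gives a Hamiltonian cycle $C$ of $P \cart P'$.

Each copy of $P$ loses one inner edge and at most one tip edge.
So $C$ contains an inner edge of each copy of $P$, and at least three tip edges.
Every vertex of $P$ lies on an inner edge of $P$, which is used in some gluing since $m \le m'$.
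So $C$ also contains an inner edge of each copy of $P'$.

The color-preserving automorphisms of $P \cart P'$ act transitively on the vertices, and hence on the edges of each color.
We may thus assume that $C$ contains the projection of $f$.
We conclude by Lemma~\ref{lem:treeProduct}, applied with three tip edges of $C$.
\end{proof}

\subsection{Clusters}
\label{subsec:clusters}

A \definition{cluster} is a connected component of the union of all tubes.
The clusters partition the non-bull regions, and each cluster is a union of pieces.
A tube contains all edges at its regions except those colored by its neck.
This gives the following observation.

\begin{lemma}
\label{lem:leaveCluster}
If an edge joins a region $R$ of a cluster to a region outside this cluster, then $R$ is single and the color of the edge is the neck of $R$.
In particular, this color is not a leaf of $\Gamma(R)$.
\end{lemma}

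In each tube $P \cart Y$, fix a spanning tree of $Y$ of maximum degree at most three, using Corollary~\ref{cor:tree}.
Each edge of this tree joins two copies $P_1$ and $P_1 \cdot k$ of $P$.
We call this pair of hoops a \definition{link}.
The links have three properties:
\begin{itemize}
\item each hoop belongs to at most three links;
\item a hoop in a block has at most one link leading out of this block, since $k$ must then be the neck of the other hoops of the block;
\item the pieces of a cluster are connected by links, since the links connect the hoops of each tube, and two distinct tubes that meet share a block.
\end{itemize}

\begin{lemma}
\label{lem:cluster}
Every cluster $Z$ has a Hamiltonian cycle containing all tip edges of its single hoops.
Moreover, let $R \in Z$ be a single region with tip $t$, and let $e \ne t$ be a leaf of $\Gamma(R)$.
Then $Z$ has a Hamiltonian cycle containing the $e$-edge at $R$ and all tip edges of its single hoops, except the two $t$-edges of the $\{e,t\}$-square at $R$.
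\end{lemma}

\begin{proof}
For the first assertion, start with a single hoop, or with a cycle of a block given by Lemma~\ref{lem:block}.
For the second, let $P$ be the hoop of $R$.
The leaf $e$ is neither a color of $P$ nor its neck, so $P \cdot e$ is another hoop of the same tube.
It is single, since a block containing $R \cdot e$ would also contain $R$.
Start by gluing $P$ and $P \cdot e$ along the $\{e,t\}$-square at $R$.

We now add the other pieces one at a time.
While the current cycle does not cover $Z$, choose a link from a covered hoop $P_1$ to a hoop $P_1 \cdot k$ in an uncovered piece $N$.
We check below that the current cycle contains an inner edge $f$ of $P_1$.
The piece $N$ has a Hamiltonian cycle through the inner edge $f \cdot k$: either $N$ is a single hoop, or we take the cycle of Lemma~\ref{lem:block}.
We glue the two cycles along $f$ and $f \cdot k$.

This step removes only one inner edge from each of the two hoops of the link.
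Distinct hoops have no common edge, by Lemma~\ref{lem:hoops}\,\eqref{item:twoHoops}.
If $P_1$ is single, it started with at least three inner edges, and at most two of its links were used before.
If $P_1$ lies in a block, it started with at least one inner edge, and the chosen link is its only link leading out of the block.
In both cases, the edge $f$ exists.
As these steps remove nothing but inner edges, the final cycle has the required properties.
\end{proof}

\subsection{Rank at least five}
\label{subsec:higherRank}

We next glue the clusters together along tip edges.

\begin{proposition}
\label{prop:component}
Let $\Omega$ be a connected component of the subgraph of $G$ induced by the non-bull regions.
Then $\Omega$ has a Hamiltonian cycle containing the tip edge at every single region $R \in \Omega$ whose neck $z$ satisfies $R \cdot z \notin \Omega$.
\end{proposition}

\begin{proof}
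We grow a union $U \subseteq \Omega$ of clusters, together with a Hamiltonian cycle of $U$ that contains the tip edge at every single region $R \in U$ whose neck $z$ satisfies $R \cdot z \notin U$.
Lemma~\ref{lem:cluster} provides such a cycle when $U$ is one cluster.

Suppose that $U \ne \Omega$, and choose an edge from $R \in U$ to $R' \in \Omega \setm U$.
By Lemma~\ref{lem:leaveCluster}, both regions are single, and the color $z$ of this edge is the neck of both.
Let $e$ and $t$ be the tips of $R$ and $R'$.
They both commute with $z$, so they are both leaves of $\Gamma(R)$ and of $\Gamma(R')$.
The current cycle contains the $e$-edge at $R$.
Lemma~\ref{lem:cluster} gives a Hamiltonian cycle of the cluster $Z$ of $R'$ through the $e$-edge at $R'$, by its first assertion if $e = t$ and by its second otherwise.
Glue the two cycles along the $\{e,z\}$-square at $R$.

The newly missing tip edges of single hoops are the $e$-edge at $R$, and the $t$-edges in the $\{e,t\}$-residue of $R'$.
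All their endpoints have neck $z$.
Crossing $z$ exchanges the $\{e,t\}$-residues of $R$ and $R'$, which lie in $U$ and in $Z$ respectively, by Lemma~\ref{lem:leaveCluster}.
So the required property holds for $U \cup Z$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:irreducible}.

\subsubsection{First case: there is no bull region}
Then $\Omega = G$ in Proposition~\ref{prop:component}, and $G$ is Hamiltonian.
This covers all ranks $r \ge 6$.

\subsubsection{Second case: there is a bull region}
Then $r = 5$.
At a bull region, name the colors as in Figure~\ref{fig:shapes}, so that the leaves are $b$ and $e$, and the color $a$ commutes with both.
The Coxeter graph is constant on the $\{b,e\}$-square of this region, which we call a \definition{bull square}.
Let $\Phi$ consist of all bull squares and of one cycle given by Proposition~\ref{prop:component} for each component $\Omega$.

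\begin{lemma}
\label{lem:fiveSwitches}
Each edge is a base of at most two switches, and only the edges of bull squares can be bases of two.
Each edge joining two different cycles of $\Phi$ is a side of a switch.
\end{lemma}

\begin{proof}
If a base lies in a component $\Omega$, then the sides of the switch lead out of $\Omega$, and their color is determined by Lemma~\ref{lem:leaveCluster}.
An $e$-edge of a bull square lies in three squares, given by the colors $a$, $y$ and $b$, and the last one is the bull square itself.
The $b$-edges are symmetric.

Now let a $k$-edge join regions $R$ and $R'$ on different cycles.
If $R$ is not a bull region, then $R'$ is one, and $R$ is single with neck $k$.
The tip edge at $R$ belongs to $\Phi$ by Proposition~\ref{prop:component}.
Its color commutes with $k$, so it is a leaf at $R'$, and the parallel edge at $R'$ lies on a bull square.
If $R$ and $R'$ are both bull regions, then $k$ is not a leaf, and it commutes with one of the two leaves of $\Gamma(R)$.
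This color is also a leaf at $R'$, so its edges at $R$ and $R'$ lie on bull squares.
\end{proof}

\begin{lemma}
\label{lem:fiveCut}
Let $U$ be the vertex set of a nonempty proper subfamily of $\Phi$.
At least four switches leave $U$, and at least six if $U$ is crowded.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fiveSwitches}, at least $|\delta U|/2$ switches leave $U$.
As $G$ is connected, there is at least one.
Lemma~\ref{lem:cut}, applied to its base in $U$, gives $|\delta U| \ge 2 \cdot 4 = 8$.

Suppose that $U$ is crowded.
The common base lies on a bull square $X \subseteq U$, and one of the two switches has sides of color $a$.
Since $a$ commutes with $b$ and $e$, the set $X \cdot a$ is a $\{b,e\}$-square on which $b$ and $e$ are leaves.
It is either a bull square or, by Lemma~\ref{lem:leaveCluster}, contained in a cluster.
In both cases, its four regions lie on the same cycle of $\Phi$, and therefore outside $U$.
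Lemma~\ref{lem:cut}, applied to $X$, gives $|\delta U| \ge 4 \cdot 3 = 12$.
\end{proof}

By these two lemmas and Proposition~\ref{prop:exchange}, the graph $G$ is Hamiltonian.
This completes the proof of Theorem~\ref{thm:irreducible}.

\subsection{Small ranks and reducible arrangements}
\label{subsec:conclusion}

In rank three, we need the solution of Barnette's first conjecture.

\begin{theorem}[{\cite{OpenAI}, see also \cite[Theorem 2]{Li}}]
\label{thm:Barnette}
Every cubic, bipartite, planar and $3$-connected graph has a Hamiltonian cycle.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue by induction on $r$.
If $r = 2$, then $G$ is a cycle.
If $r = 3$, then $G$ is the graph of a simple $3$-polytope, so it is cubic, planar and $3$-connected.
It is bipartite by the parity of $|S(R)|$, and Theorem~\ref{thm:Barnette} applies.

Let $r \ge 4$.
If $\A$ is irreducible, we apply Theorem~\ref{thm:irreducible}.
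Otherwise, Lemma~\ref{lem:product} shows that $G = X \cart Y$, where the residues $X$ and $Y$ are the graphs of regions of simplicial arrangements of smaller ranks adding up to $r$.
One of them, say $X$, has rank at least two and is Hamiltonian by induction.
Lemma~\ref{lem:treeProduct} then gives a Hamiltonian cycle of $G$.
\end{proof}


\end{document}
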